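\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dif}{\,\mathrm{d}}

\title[A necessary and sufficient condition at infinity]
{Groundstates of lower critical Choquard equations:\\ a necessary and sufficient condition at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Choquard equation
\[
 -\Delta u + V u = \bigl(I_\alpha \ast \abs{u}^{\frac{\alpha}{N}+1}\bigr)\abs{u}^{\frac{\alpha}{N}-1}u \quad\text{in \(\R^N\)},
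\]
where \(N\ge2\), \(\alpha\in(0,N)\) and the bounded potential \(V\) tends to \(1\) at infinity. The existence theorem of Moroz and Van Schaftingen requires \(\liminf_{\abs{x}\to\infty}(1-V(x))\abs{x}^2>\mu_*=\frac{N^2(N-2)}{4(N+1)}\). We construct a polynomial in \(\abs{x}^{-2}\) of degree at most \(N/2\), \(V_*=1-\mu_*\abs{x}^{-2}+\dotsb\), such that a groundstate exists whenever \(\int_{\abs{x}>1}(V_*-V)=+\infty\), even if \(-\Delta+V\) is indefinite. The condition is optimal: if \((V_*-V)_+\) is integrable at infinity, then \(V\) can be changed in a ball so that there is no groundstate. For \(V=1-\mu/(1+\abs{x}^2)\) and \(N\ge4\) we deduce that groundstates exist if and only if \(\mu\ge\mu_0\), where \(\frac{(N-2)^2}{4}<\mu_0<\mu_*\). In these dimensions this answers a question of Moroz and Van Schaftingen.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

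We study the Choquard equation with the lower critical exponent,
\begin{equation*}
\tag{$\mathcal{P}_*$}\label{P}
 -\Delta u+Vu=\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^{p-2}u\quad\text{in \(\R^N\)},\qquad p=1+\frac{\alpha}{N}.
\end{equation*}
Throughout the paper \(N\ge2\), \(\alpha\in(0,N)\), \(V\in L^\infty(\R^N)\), and
\[
 I_\alpha(x)=\frac{\Gamma(\frac{N-\alpha}{2})}{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)}\abs{x}^{\alpha-N}
\]
is the Riesz potential. Equations of this type arise in polaron theory and in models of self-gravitating matter; see the survey \cite{Guide}. Solutions of \eqref{P} are understood as critical points in \(H^1(\R^N)\) of the action \(J_V=\frac12Q_V-\frac1{2p}D\), where
\[
 Q_V(u)=\int_{\R^N}\abs{\nabla u}^2+Vu^2,\qquad D(u)=\int_{\R^N}\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^p .
\]

For \(V\equiv1\) the only solution is zero \cite{MVS13,MVS}. Moroz and Van Schaftingen showed that existence can be restored by the behaviour of \(V\) at infinity. They compared the levels
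\[
 c_*(V)=\inf\{Q_V(u): u\in H^1,\ D(u)=1\},\qquad c_\infty=\inf\{\norm{u}_2^2: u\in L^2,\ D(u)=1\},
\]
the second of which is given by the sharp Hardy-Littlewood-Sobolev inequality.

\begin{theorem}[{\cite[theorems 3 and 6, proposition 5]{MVS}}]\label{thmMVS}
Assume that
\begin{equation}\label{liminfV}
 \liminf_{\abs{x}\to\infty}V(x)\ge1 .
\end{equation}
Then \(c_*(V)\) is achieved whenever \(c_*(V)<c_\infty\), and this strict inequality holds if
\begin{equation}\label{MVScond}
 \liminf_{\abs{x}\to\infty}\bigl(1-V(x)\bigr)\abs{x}^2>\mu_*:=\frac{N^2(N-2)}{4(N+1)} .
\end{equation}
Moreover \(c_*(V)\le c_\infty\) whenever \(V\) tends to \(1\) at infinity.
\end{theorem}

For \(N\ge3\) they also showed that the model equation
\begin{equation}\label{model}
 -\Delta u+\Bigl(1-\frac{\mu}{1+\abs{x}^2}\Bigr)u=\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^{p-2}u\quad\text{in \(\R^N\)}
\end{equation}
has only the zero solution when \(\mu<\frac{(N-2)^2}{4}\), and they asked whether it has a groundstate for \(\frac{(N-2)^2}{4}\le\mu\le\mu_*\).

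Cassani, Van Schaftingen and Zhang \cite{CVZ} took up this question for the potentials \(1-\mu/(\nu^2+\abs{x}^2)\). They proved that there is an existence threshold in \(\mu\). For \eqref{model} they did not decide whether it differs from either end of the above interval, and they asked what happens at the threshold and below it \cite[problems 1 and 2]{CVZ}. A minimizer for \(c_*\) produces a solution only when \(c_*>0\). They treated the indefinite case of their model by linking, for \(\mu>\mu_*\), provided that \(N\ge4\), or that \(N=3\), \(\alpha>\frac32\) and \(-\Delta+V\) is injective. For perturbations of the nonlinearity, which lead to other thresholds, see \cite{VSX,MaWang}.

In this paper we replace \eqref{MVScond} by a necessary and sufficient condition. Set
\[
 M=c_\infty^{p/(p-1)},\qquad m_\infty=\frac{p-1}{2p}M .
\]
By a \emph{groundstate} we mean a nontrivial solution whose action is least among all nontrivial solutions and is at most \(m_\infty\). When \eqref{liminfV} holds and \(0<c_*\le c_\infty\), the groundstates are exactly the suitable multiples of minimizers for \(c_*\), so this agrees with \cite{MVS}. A \emph{modification} of \(V\) is a bounded potential equal to \(V\) outside some ball. A condition at infinity, such as \eqref{MVScond}, holds for all modifications of \(V\) as soon as it holds for \(V\).

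\begin{theorem}[Integral test]\label{thmMain}
There exist real numbers \(b_k\), depending only on \(N\) and \(\alpha\), such that the potential
\[
 V_*(x)=1+\sum_{1\le k\le N/2}\frac{b_k}{\abs{x}^{2k}}
\]
has the following property. Let \(V\) tend to \(1\) at infinity, and suppose that the Lebesgue integral \(\int_{\abs{x}>1}(V_*-V)\) is defined in \([-\infty,+\infty]\). Then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item \(\int_{\abs{x}>1}(V_*-V)=+\infty\);
\item \(c_*<c_\infty\) for every modification of \(V\);
\item \(c_*\) is achieved for every modification of \(V\);
\item \eqref{P} has a groundstate for every modification of \(V\).
\end{enumerate}
\end{theorem}

This property determines the \(b_k\) uniquely, since \(\abs{x}^{-2k}\) is not integrable at infinity for \(2k\le N\). They are given by a recursion in section~\ref{secConstruction}. Each half of theorem~\ref{thmMain} holds under weaker assumptions.

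\begin{theorem}[Existence]\label{thmExistence}
If \(V\) satisfies \eqref{liminfV} and
\begin{equation}\label{intcond}
 \lim_{R\to\infty}\int_{1<\abs{x}<R}(V_*-V)=+\infty,
\end{equation}
then \(c_*(V)<c_\infty\), and \eqref{P} has a groundstate with action less than \(m_\infty\).
\end{theorem}

Here \(V_*-V\) may change sign, and \(-\Delta+V\) may have negative eigenvalues or a kernel.

\begin{theorem}[Nonexistence]\label{thmNonexistence}
Let \(V\) satisfy \eqref{liminfV} and \(\int_{\abs{x}>1}(V_*-V)_+<\infty\). Let \(V^R\) equal \(2\) in \(B_R\) and \(V\) outside \(B_R\). If \(R\) is large enough, then \(Q_{V^R}(u)>c_\infty D(u)^{1/p}\) for every \(u\in H^1(\R^N)\setminus\{0\}\). In particular there is no groundstate for the potential \(V^R\).
\end{theorem}

The constant in \eqref{MVScond} gives the first coefficient of \(V_*\). The second one depends on \(\alpha\).

\begin{proposition}\label{propCoefficients}
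One has \(b_1=-\mu_*\). If \(N=4\), then \(b_2=\frac{256}{25(4-\alpha)}\), and if \(N\ge5\), then \(b_2\) is given by \eqref{b2} below. For all \(N\ge4\) and \(\alpha\in(0,N)\), one has \(b_2>\mu_*\).
\end{proposition}

Thus \eqref{MVScond} implies \eqref{intcond}. For \(N=2\) the test reads \(\int(1-V)=+\infty\). For \(N=3\) the tail
\[
 V(x)=1-\frac{9}{16\abs{x}^2}-\frac{1}{\abs{x}^3(\log\abs{x})^\gamma}
\]
guarantees a groundstate if and only if \(\gamma\le1\). The endpoint condition, that \((1-V(x))\abs{x}^2\ge\mu_*\) for large \(\abs{x}\), can replace \eqref{MVScond} if and only if \(N\ge4\).

The inequality \(b_2>\mu_*\) lets us enter the interval left open in \cite{MVS}.

\begin{theorem}[The model equation]\label{thmModel}
Let \(N\ge4\) and \(\alpha\in(0,N)\), or let \(N=3\) and \(\alpha\) be close enough to \(0\) or to \(3\). There exists \(\mu_0\) with
\[
 \frac{(N-2)^2}{4}<\mu_0<\frac{N^2(N-2)}{4(N+1)}
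\]
such that \eqref{model} has a groundstate if and only if \(\mu\ge\mu_0\). For \(\mu\) slightly less than \(\mu_0\), equation \eqref{model} still has a nontrivial solution, with action greater than \(m_\infty\).
\end{theorem}

Some questions remain. We have no closed formula for \(\mu_0\), and for \(N=3\) and intermediate \(\alpha\) we do not know whether \eqref{model} has a groundstate with \(\mu\le\mu_*\). When neither the positive nor the negative part of \(V_*-V\) is integrable at infinity, we have only the sufficient condition \eqref{intcond}. Theorem~\ref{thmNonexistence} says nothing about solutions with action above \(m_\infty\).

The test functions in \cite{MVS} are Hardy-Littlewood-Sobolev optimizers of large width \(\lambda\). A modification of \(V\) changes their energy by \(O(\lambda^{-N})\), so a sharp criterion needs the energy to this order. We correct the optimizers repeatedly by solving the linearized equation; one such correction is a familiar device in the Yamabe problem, see for instance \cite{Brendle}. Dilation invariance gives one solvability condition at each order, and this condition determines \(b_k\). The matching lower bound is an inequality with remainder \(\norm{u}_\infty^2\) (proposition~\ref{propInequality}).

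\section{Construction of the critical potential}\label{secConstruction}

Let \(U(y)=A(1+\abs{y}^2)^{-N/2}\), with \(A>0\) chosen so that \(I_\alpha\ast U^p=U^{2-p}\), and let \(U_\lambda=\lambda^{-N/2}U(\cdot/\lambda)\). We use the following form of the results of Lieb and Lions.

\begin{theorem}[{\cite[theorem 3.1]{Lieb}, \cite[theorem 2.1]{Lions}}]\label{thmLions}
One has \(\norm{U}_2^2=D(U)=M\). If \(u_n\ge0\), \(\norm{u_n}_2^2\to M\) and \(D(u_n)\to M\), then along a subsequence there are \(a_n\in\R^N\) and \(\lambda_n>0\) such that \(\norm{u_n-U_{\lambda_n}(\cdot-a_n)}_2\to0\).
\end{theorem}

We also recall from \cite[section 4]{MVS} that for \(N\ge3\)
\begin{equation}\label{HardyU}
 \int_{\R^N}\abs{\nabla U}^2=\mu_*\int_{\R^N}\frac{U^2}{\abs{y}^2}.
\end{equation}
We shall work with the homogeneous functional
\[
 \E_V(u)=Q_V(u)-c_\infty D(u)^{1/p}.
\]
By concavity \(c_\infty t^{1/p}\le M+(t-M)/p\), and therefore
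\begin{equation}\label{EJ}
 \E_V(u)\ge2\bigl(J_V(u)-m_\infty\bigr).
\end{equation}
A solution with \(J_V(u)\le m_\infty\) satisfies \(Q_V(u)=D(u)\le M\), hence \(\E_V(u)\le0\).

\subsection{The linearized equation}
Define
\[
 \dif\sigma=M^{-1}U^2\dif y,\qquad Tg=U^{p-2}\,I_\alpha\ast(U^pg),\qquad \zeta(y)=\frac{1-\abs{y}^2}{1+\abs{y}^2}.
\]
Under stereographic projection, \(\sigma\) is the uniform probability measure on \(\mathbb S^N\), \(\zeta\) is the last coordinate, and \(T\) has kernel \(c\abs{\xi-\xi'}^{\alpha-N}\). Since \(T1=1\), the symmetric operator \(T\) is a contraction on \(L^1(\sigma)\) and on \(L^\infty\). It is compact on \(L^2(\sigma)\). By the Funk-Hecke formula (see \cite{Beckner,FrankLieb}) its eigenvalue on spherical harmonics of degree \(k\) is
\[
 \theta_k=\prod_{j=0}^{k-1}\frac{N-\alpha+2j}{N+\alpha+2j}.
\]
We write \(\theta=\theta_1=\frac2p-1\). The radial harmonics of degree one are the multiples of \(\zeta\). Since \(\frac N2\zeta U=\frac N2U+y\cdot\nabla U\), integration by parts gives, for \(0<2k<N\),
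\begin{equation}\label{scaling}
 \int\frac{\zeta}{\abs{y}^{2k}}\dif\sigma=\frac{2k}{N}\int\frac{\dif\sigma}{\abs{y}^{2k}}>0,\qquad
 \int\frac{\Delta U}{U}\zeta\dif\sigma=\frac2N\int\frac{\Delta U}{U}\dif\sigma .
\end{equation}

Fix \(0<\delta<\min(\alpha,1)\). For \(\gamma\ge0\), let \(X_\gamma\) consist of the radial functions \(g\in C^\infty(\R^N\setminus\{0\})\) such that \(\abs{y}^j\abs{\nabla^jg(y)}\le C_j(1+\abs{y}^{-\gamma})\) for every \(j\ge0\).

\begin{lemma}\label{lemLinear}
Let \(\delta\le\gamma<N\). Then \(TX_\gamma\subset X_{\gamma-\delta}\). If \(f\in X_\gamma\) and \(\int f\zeta\dif\sigma=0\), there exists \(g\in X_\gamma\) with \(\theta g-Tg=f\) and \(\int g\zeta\dif\sigma=0\).
\end{lemma}

\begin{proof}
For \(s\ge0\) put
\[
 [g]_{s,\gamma}=\sup_{r>0}\,(1+r^{-\gamma})^{-1}\norm{g(r\,\cdot)}_{C^s(\{1\le\abs{y}\le2\})},
\]
where \(C^0\) stands for \(L^\infty\). We claim that, for \(0\le\gamma<N\),
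\begin{equation}\label{smoothing}
 [Tg]_{s+\delta,(\gamma-\delta)_+}\le C[g]_{s,\gamma}.
\end{equation}
Let \([g]_{s,\gamma}=1\). Since \(\delta<\alpha\), the usual estimate for the composition of two Riesz kernels on the sphere gives \(T\abs{g}(y)\le C(1+\abs{y}^{-(\gamma-\delta)_+})\). To estimate derivatives on \(\{r\le\abs{y}\le2r\}\), split \(g\) with a cut-off function equal to \(1\) on \(\{r/2\le\abs{y}\le4r\}\) and supported in \(\{r/4\le\abs{y}\le8r\}\). For the far part we differentiate the kernel, and all scaled derivatives are bounded by \(C\,T\abs{g}\). For the near part we use the fact that convolution with \(I_\alpha\) maps \(C^s\) functions with a fixed compact support boundedly into \(C^{s+\delta}_{\mathrm{loc}}\). By scaling, this part contributes at most
\[
 Cr^\alpha U(r)^{2p-2}(1+r^{-\gamma})\le C\min(r,r^{-1})^\alpha(1+r^{-\gamma}).
\]
This proves \eqref{smoothing} and the first assertion.

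Let \(S=T/\theta\). By \eqref{smoothing}, \(S^lf\) is bounded for some integer \(l\). It is radial, and it is orthogonal to \(\zeta\) because \(S\zeta=\zeta\). Hence there is a radial \(\tilde g\in L^2(\sigma)\) with \(\theta(1-S)\tilde g=S^lf\). By Young's inequality on the sphere, some power \(S^j\) maps \(L^2(\sigma)\) into \(L^\infty\). As \(\tilde g-S^j\tilde g\) is bounded, so is \(\tilde g\). The function \(g=\tilde g+\theta^{-1}\sum_{i=0}^{l-1}S^if\) then solves \(\theta g-Tg=f\), and \([g]_{0,\gamma}<\infty\). Iterating \eqref{smoothing} in the identity \(g=(f+Tg)/\theta\) gives \(g\in X_\gamma\). Finally we subtract a multiple of \(\zeta\).
\end{proof}

\subsection{The coefficients}
If \(\psi=U(1+g)^{1/p}\) and \(\varepsilon=\lambda^{-2}\), then \(\lambda^{-N/2}\psi(\cdot/\lambda)\) solves \eqref{P} exactly when \(V(\lambda y)=\mathcal F(\varepsilon,g)(y)\), where
\begin{align*}
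 \mathcal F(\varepsilon,g)&=(I_\alpha\ast\psi^p)\psi^{p-2}+\varepsilon\frac{\Delta\psi}{\psi}\\
 &=\frac{1+Tg}{(1+g)^\theta}
 +\varepsilon\biggl(\frac{\Delta U}{U}+\frac{\Delta g+2U^{-1}\nabla U\cdot\nabla g}{p(1+g)}-\frac{p-1}{p^2}\frac{\abs{\nabla g}^2}{(1+g)^2}\biggr).
\end{align*}
We insert \(g^\varepsilon=\sum_{1\le k<N/2}\varepsilon^kg_k\) and expand in powers of \(\varepsilon\), setting \(g_k=0\) for \(k\ge N/2\):
\begin{equation}\label{expansion}
 \mathcal F(\varepsilon,g^\varepsilon)=1+\sum_{k\ge1}\varepsilon^k\bigl(Tg_k-\theta g_k+F_k\bigr).
\end{equation}
Here \(F_k\) depends only on \(g_1,\dots,g_{k-1}\). For instance,
\begin{equation}\label{F12}
 F_1=\frac{\Delta U}{U},\qquad
 F_2=\frac{\theta(\theta+1)}{2}g_1^2-\theta g_1Tg_1+\frac1p\Bigl(\Delta g_1+2\frac{\nabla U}{U}\cdot\nabla g_1\Bigr).
\end{equation}

For \(k\ge1\) let \(Y_k=\R\abs{y}^{-2k}+X_{2k-\delta}\subset X_{2k}\). Directly from the definition,
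\[
 Y_jY_k\subset Y_{j+k},\qquad \nabla Y_j\cdot\nabla Y_k\subset Y_{j+k+1},\qquad \Delta Y_k+U^{-1}\nabla U\cdot\nabla Y_k\subset Y_{k+1}.
\]
Also \(F_1\in Y_1\), and \(TY_k\subset X_{2k-\delta}\subset Y_k\) for \(2k<N\) by lemma~\ref{lemLinear}. Consequently, if \(g_j\in Y_j\) for all \(j<k\), then \(F_k\in Y_k\).

We now define \(b_k\) and \(g_k\) recursively. For \(2k<N\), using \eqref{scaling} and lemma~\ref{lemLinear}, we take \(g_k\in X_{2k}\) with
\begin{equation}\label{recursion}
 b_k=\frac{\int F_k\zeta\dif\sigma}{\int\abs{y}^{-2k}\zeta\dif\sigma},\qquad
 \theta g_k-Tg_k=F_k-\frac{b_k}{\abs{y}^{2k}},\qquad \int g_k\zeta\dif\sigma=0 .
\end{equation}
Since \(Tg_k\in X_{2k-\delta}\), the equation shows that \(g_k\in Y_k\), and the recursion continues. For \(2k=N\) we set
\begin{equation}\label{lastb}
 b_k=\lim_{y\to0}\abs{y}^NF_k(y),
\end{equation}
so that \(F_k-b_k\abs{y}^{-N}\in X_{N-\delta}\subset L^1(\sigma)\). This defines \(V_*\).

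For \(N=2\), \eqref{lastb} gives \(b_1=0=-\mu_*\). For \(N\ge3\), \eqref{HardyU} and \eqref{scaling} give \(b_1=-\mu_*\), and
\begin{equation}\label{g1}
 \theta g_1-Tg_1=H:=\frac{\Delta U}{U}+\frac{\mu_*}{\abs{y}^2},\qquad g_1-\frac{\mu_*}{\theta\abs{y}^2}\in X_{2-\delta}.
\end{equation}

Let \(K=\lfloor N/2\rfloor\) and \(e_\lambda(y)=\lambda^{-2}(1+\abs{y}^{-2})\). Since \(g_k,Tg_k\in X_{2k}\), there is \(c_0>0\) such that \(\varepsilon\mapsto\mathcal F(\varepsilon,g^\varepsilon)(y)\) is holomorphic in the disc \(\abs{\varepsilon}(1+\abs{y}^{-2})<2c_0\), with a bound independent of \(y\ne0\). Cauchy's estimates, \eqref{expansion} and the choice of the \(b_k\) yield, with \(\varepsilon=\lambda^{-2}\),
\begin{equation}\label{Taylor}
 \abs{\mathcal F(\varepsilon,g^\varepsilon)(y)-V_*(\lambda y)}\le Ce_\lambda(y)^{K+1}+C\lambda^{-N}(1+\abs{y}^{\delta-N})
 \quad\text{if \(e_\lambda(y)\le c_0\)}.
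\end{equation}

\subsection{Approximate solutions}
Let \(\chi:\R^N\to[0,1]\) be smooth and radial, with \(\chi=0\) in \(B_1\) and \(\chi=1\) outside \(B_2\). For \(\lambda\ge R_0\ge2\) and \(\varepsilon=\lambda^{-2}\), put
\[
 G_\lambda(y)=\chi\Bigl(\frac{\lambda y}{R_0}\Bigr)g^\varepsilon(y),\qquad
 \phi_\lambda(x)=U_\lambda(x)\bigl(1+G_\lambda(x/\lambda)\bigr)^{1/p},\qquad
 P_\lambda=\frac{1+TG_\lambda}{(1+G_\lambda)^\theta}.
\]
Let \(V_0\) be the continuous potential that equals \(V_*\) outside \(B_{R_0}\) and is constant in \(B_{R_0}\). With \(C\) independent of \(R_0\) and \(\lambda\),
\begin{equation}\label{Gbound}
 \abs{G_\lambda}+\abs{y}\abs{\nabla G_\lambda}+\abs{y}^2\abs{\nabla^2G_\lambda}+\abs{\lambda\partial_\lambda G_\lambda}
 \le Ce_\lambda\mathbf 1_{\{\abs{y}\ge R_0/\lambda\}}\le2CR_0^{-2}.
\end{equation}
Thus \(G_\lambda\), \(P_\lambda-1\) and \(V_0-1\) are uniformly \(O(R_0^{-2})\). We fix \(R_0\) so large that \(2R_0^{-2}\le c_0\), \(\abs{G_\lambda}\le\frac12\), \(V_0\) is radially nondecreasing, and
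\begin{equation}\label{positivity}
 V_0(\lambda y)-(1-\theta)P_\lambda(y)\ge\theta/2 .
\end{equation}
In particular \(0<V_0\le1\). From now on, constants may depend on \(R_0\).

As \(\lambda\to\infty\), we have \(G_\lambda\to0\) and \(P_\lambda\to1\) boundedly and pointwise, so that \(\norm{\phi_\lambda-U_\lambda}_2\to0\). In the same sense,
\begin{equation}\label{dlambda}
 \frac{\lambda\partial_\lambda\phi_\lambda}{\phi_\lambda}(\lambda y)
 =-\frac N2\zeta+\frac{\lambda\partial_\lambda G_\lambda-y\cdot\nabla G_\lambda}{p(1+G_\lambda)}\longrightarrow-\frac N2\zeta .
\end{equation}

\begin{lemma}\label{lemApprox}
Let \(r_\lambda=-\Delta\phi_\lambda+V_0\phi_\lambda-(I_\alpha\ast\phi_\lambda^p)\phi_\lambda^{p-1}\). For \(\lambda\) large,
\[
 \norm{r_\lambda}_2^2+\abs{J_{V_0}(\phi_\lambda)-m_\infty}+\abs{\E_{V_0}(\phi_\lambda)}\le C\lambda^{-N}.
\]
Moreover \(\phi_\lambda+\abs{\nabla\phi_\lambda}\le C\lambda^{-N/2}\), and \(\phi_\lambda\) is radially decreasing outside a ball \(B_{R_1}\) independent of \(\lambda\).
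\end{lemma}

\begin{proof}
We have \((r_\lambda/\phi_\lambda)(\lambda y)=\mathcal R_\lambda(y):=V_0(\lambda y)-\mathcal F(\varepsilon,G_\lambda)(y)\), and this function is uniformly bounded by \eqref{Gbound}. So the ball \(\{\abs{y}\le2R_0/\lambda\}\) contributes \(O(\lambda^{-N})\) to \(\int\abs{\mathcal R_\lambda}\dif\sigma\). Outside this ball \(G_\lambda=g^\varepsilon\), and by \eqref{Taylor}
\[
 \abs{\mathcal R_\lambda}\le Ce_\lambda^{K+1}+C\lambda^{-N}(1+\abs{y}^{\delta-N})+C\abs{T(G_\lambda-g^\varepsilon)} .
\]
Each term has integral \(O(\lambda^{-N})\) over this region. For the first we use \(2K+2>N\). For the last we use
\[
 \norm{T(G_\lambda-g^\varepsilon)}_{L^1(\sigma)}\le\sum_{2k<N}\lambda^{-2k}\int_{\abs{y}\le2R_0/\lambda}\abs{g_k}\dif\sigma\le C\lambda^{-N}.
\]
Hence \(\norm{r_\lambda}_2^2\le C\int\abs{r_\lambda}\phi_\lambda\le C\lambda^{-N}\).

The curve \(\lambda\mapsto\phi_\lambda\) is \(C^1\) in \(H^1(\R^N)\), and by \eqref{dlambda}
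\[
 \Bigl\lvert\lambda\frac{\mathrm d}{\mathrm d\lambda}J_{V_0}(\phi_\lambda)\Bigr\rvert
 =\Bigl\lvert\int_{\R^N} r_\lambda\,\lambda\partial_\lambda\phi_\lambda\Bigr\rvert\le C\lambda^{-N}.
\]
Also \(Q_{V_0}(\phi_\lambda)-D(\phi_\lambda)=\int r_\lambda\phi_\lambda=O(\lambda^{-N})\) and \(D(\phi_\lambda)\to M\), so \(J_{V_0}(\phi_\lambda)\to m_\infty\). Integrating from \(\lambda\) to \(\infty\) gives \(J_{V_0}(\phi_\lambda)=m_\infty+O(\lambda^{-N})\). Therefore \(Q_{V_0}(\phi_\lambda)\) and \(D(\phi_\lambda)\) both equal \(M+O(\lambda^{-N})\), and \(\E_{V_0}(\phi_\lambda)=O(\lambda^{-N})\).

The pointwise bounds follow from \eqref{Gbound}. Monotonicity is clear for \(N=2\), where \(G_\lambda=0\). For \(N\ge3\), \eqref{g1} provides \(\rho\in(0,1)\) such that
\[
 y\cdot\nabla G_\lambda\le-\frac{\mu_*}{\theta}\abs{\lambda y}^{-2}+C\abs{\lambda y}^{-4}\qquad\text{for \(2R_0/\lambda\le\abs{y}\le\rho\)},
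\]
which is negative when \(\abs{\lambda y}\ge R_1\) with \(R_1\) large. For \(\abs{y}\ge\rho\) we have \(\abs{y\cdot\nabla G_\lambda}\le C\lambda^{-2}\), whereas \(y\cdot\nabla U/U\le-N\rho^2/2\).
\end{proof}

\section{Existence under the integral condition: proof of theorem \ref{thmExistence}}

In this section \(V\) satisfies \eqref{liminfV} and \eqref{intcond}, and \(\norm{\cdot}\) is the norm of \(H^1(\R^N)\). Let \(E\) be the span of the eigenfunctions of \(-\Delta+V\) with nonpositive eigenvalues. By \eqref{liminfV}, \(E\) is finite-dimensional, its elements decay exponentially, and \(Q_V\) is coercive on the \(L^2\)-orthogonal complement \(E^\perp\) of \(E\) in \(H^1(\R^N)\). As in \cite{CVZ}, we link over \(E\). The point is that this costs only \(O(\lambda^{-N})\), even in the presence of a kernel.

\begin{lemma}\label{lemLinking}
As \(\lambda\to\infty\), \(\lambda^N\sup_{v\in E}\E_V(\phi_\lambda+v)\to-\infty\).
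\end{lemma}

\begin{proof}
Let \(m(r)=\int_{B_r}(V_0-V)\). Then \(m(r)\to+\infty\) and \(m(r)=O(r^N)\). Fix \(R_2\ge R_1\) such that \(m\ge0\) on \([R_2,\infty)\). For each \(R\ge R_2\) and all large \(\lambda\), integration by parts and lemma~\ref{lemApprox} give
\[
 \lambda^N\int_{\R^N}(V_0-V)\phi_\lambda^2=-\int_0^\infty m(r)\,\partial_r\bigl(\lambda^N\phi_\lambda^2\bigr)\dif r\ge-C+c\inf_{[R,\infty)}m,
\]
with \(c,C>0\) independent of \(R\). Since \(\E_{V_0}(\phi_\lambda)=O(\lambda^{-N})\), it follows that \(\lambda^N\E_V(\phi_\lambda)\to-\infty\).

Now let \(v\in E\), and put \(s=\lambda^{-N/2}\). Since \(Q_V(v)\le0\) and \((-\Delta+V)v\in E\subset L^1(\R^N)\),
\[
 Q_V(\phi_\lambda+v)\le Q_V(\phi_\lambda)+Cs\norm{v}.
\]
Set \(Z=\int(I_\alpha\ast\phi_\lambda^p)(\abs{\phi_\lambda+v}^p-\phi_\lambda^p)\). The Cauchy-Schwarz inequality for the positive definite kernel \(I_\alpha\) gives \(0\le D(\phi_\lambda)+Z\le D(\phi_\lambda)^{1/2}D(\phi_\lambda+v)^{1/2}\). By convexity of \(t\mapsto t^{2/p}\),
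\[
 D(\phi_\lambda+v)^{1/p}\ge D(\phi_\lambda)^{1/p}+\tfrac2pD(\phi_\lambda)^{\frac1p-1}Z .
\]
Choose a ball on which no nonzero element of \(E\) vanishes identically. We bound \(\abs{\phi_\lambda+v}^p-\phi_\lambda^p\) from below by \(2^{1-p}\abs{v}^p-2\phi_\lambda^p\) in this ball, and by \(-p\phi_\lambda^{p-1}\abs{v}\) outside it. As \(\frac12U_\lambda^{2-p}\le I_\alpha\ast\phi_\lambda^p\le\frac32U_\lambda^{2-p}\), we obtain
\[
 Z\ge cs^{2-p}\norm{v}^p-Cs^2-Cs\norm{v}.
\]
With \(\tau=\norm{v}/s\), and since \(p>1\), we conclude that
\[
 \E_V(\phi_\lambda+v)\le\E_V(\phi_\lambda)+s^2(C+C\tau-c\tau^p)\le\E_V(\phi_\lambda)+C'\lambda^{-N}.\qedhere
\]
\end{proof}

We shall use two standard consequences of Rellich's theorem. First, \(D'\) and \(J_V'\) are weakly sequentially continuous. Second, by \eqref{liminfV},
\begin{equation}\label{weaknull}
 Q_V(v_n)\ge\norm{v_n}^2+o(1)\qquad\text{if \(v_n\rightharpoonup0\) in \(H^1(\R^N)\)}.
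\end{equation}

\begin{lemma}\label{lemPS}
If \(J_V(u_n)\to c\in(0,m_\infty)\) and \(J_V'(u_n)\to0\), then \eqref{P} has a nontrivial solution with action at most \(c\).
\end{lemma}

\begin{proof}
We have \(Q_V(u_n)=D(u_n)+o(\norm{u_n})\) and \(\frac{p-1}{2p}D(u_n)=c+o(1+\norm{u_n})\). Suppose that \(\norm{u_n}\to\infty\) along a subsequence. Then \(v_n=u_n/\norm{u_n}\) satisfies \(D(v_n)\to0\) and \(Q_V(v_n)\to0\). By Fatou's lemma \(v_n\rightharpoonup0\), which contradicts \eqref{weaknull}.

So a subsequence of \((u_n)\) converges weakly to a solution \(u\), and \(J_V(u)=\frac{p-1}{2p}D(u)\le c\). If \(u=0\), then \eqref{weaknull} gives \(D(u_n)\ge c_\infty D(u_n)^{1/p}+o(1)\). This is impossible, since \(D(u_n)\) has a limit in \((0,M)\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmExistence}]
Fix \(\lambda\) so that the supremum in lemma~\ref{lemLinking} is negative. Then \(c_*(V)<c_\infty\) and \(\phi_\lambda\notin E\). By homogeneity, and because \(Q_V\le0\) on \(E\), the functional \(\E_V\) is negative at every nonzero point of \(E_\lambda=E\oplus\R\phi_\lambda\). This space is finite-dimensional, so \(Q_V\le c'D^{1/p}\) on \(E_\lambda\) for some \(c'\in(0,c_\infty)\). Hence \(\sup_{E_\lambda}J_V<m_\infty\), and \(J_V\to-\infty\) at infinity in \(E_\lambda\). Moreover \(J_V\le0\) on \(E\), and \(J_V\) has a positive infimum on a small sphere of \(E^\perp\). Rabinowitz's linking argument \cite[theorems 2.9 and 2.12]{Willem}, which is the mountain pass argument if \(E=\{0\}\), gives a Palais-Smale sequence at a level in \((0,\sup_{E_\lambda}J_V]\). By lemma~\ref{lemPS} there is a nontrivial solution with action less than \(m_\infty\).

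Let \((u_n)\) be nontrivial solutions whose actions tend to the infimum \(c\in[0,m_\infty)\) over all nontrivial solutions. If \(c>0\), lemma~\ref{lemPS} yields a groundstate. Suppose that \(c=0\), so that \(D(u_n)\to0\), and let \(v_n=u_n/\norm{u_n}\rightharpoonup v\) along a subsequence. Then \(Q_V(v_n)\le CD(u_n)^{1-1/p}\to0\), so \(v\ne0\) by \eqref{weaknull}. Since \(D(u_n)=\norm{u_n}^{2p}D(v_n)\), we get \(\norm{u_n}\to0\), and hence \(-\Delta v+Vv=0\). Testing the equation for \(u_n\) with \(v\) gives
\[
 0=\int_{\R^N}(I_\alpha\ast\abs{v_n}^p)\abs{v_n}^{p-2}v_nv\longrightarrow D(v)>0,
\]
a contradiction.
\end{proof}

\section{Optimality of the integral condition: proof of theorems \ref{thmNonexistence} and \ref{thmMain}}

We first show that no test function improves on \(\phi_\lambda\) by more than the effect of a modification.

\begin{proposition}\label{propInequality}
There exists \(C>0\) such that, for every \(u\in H^1(\R^N)\cap L^\infty(\R^N)\),
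\[
 \int_{\R^N}\abs{\nabla u}^2+V_0u^2\ge c_\infty D(u)^{1/p}-C\norm{u}_\infty^2 .
\]
\end{proposition}

The proof follows the scheme of Bianchi and Egnell \cite{BE}; for the stability of the Hardy-Littlewood-Sobolev inequality itself, see \cite{Carlen}. We expand around \(\phi_\lambda\). Some care is needed because \(p<2\).

\begin{proof}
Suppose that \(\E_{V_0}(u_n)<-n\norm{u_n}_\infty^2\) and \(\norm{u_n}_2^2=M\). Since \(V_0\) is radially nondecreasing, symmetric rearrangement allows us to take \(u_n\) nonnegative and radial. We pass to subsequences freely.

\emph{Step 1: decomposition.} We have \(\E_{V_0}(u_n)\ge-\int(1-V_0)u_n^2\ge-M\), so \(\norm{u_n}_\infty\to0\). Hence \(\int(1-V_0)u_n^2\to0\) and \(D(u_n)\to M\), and theorem~\ref{thmLions} applies. Since \(u_n\) is even, \(a_n/\lambda_n\to0\), and we may take \(a_n=0\). From \(\int_{B_{\lambda_n}}u_n^2\ge c\) we get
\begin{equation}\label{lambdasup}
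 \lambda_n^{-N}\le C\norm{u_n}_\infty^2 .
\end{equation}
Thus \(\lambda_n\to\infty\) and \(\norm{u_n-\phi_{\lambda_n}}_2\to0\).

Let \((t_n,\kappa_n)\) minimize \(\norm{u_n-t\phi_\kappa}_2\) over \([\frac12,2]\times[\lambda_n/2,2\lambda_n]\). Then \(t_n\to1\) and \(\kappa_n/\lambda_n\to1\), so the minimum is interior. We replace \(u_n\) by \(u_n/t_n\) and \(\lambda_n\) by \(\kappa_n\), which preserves \eqref{lambdasup} and the assumed inequality. Writing \(\phi_n=\phi_{\lambda_n}\), we now have \(u_n=\phi_n+w_n\), where \(\norm{w_n}_2\to0\) and \(w_n\) is orthogonal in \(L^2\) to \(\phi_n\) and to \(\partial_\lambda\phi_\lambda|_{\lambda=\lambda_n}\).

\emph{Step 2: expansion.} Let \(f_n=u_n^p-\phi_n^p\). Then
\begin{equation}\label{exact}
 2J_{V_0}(u_n)=2J_{V_0}(\phi_n)+2\int r_{\lambda_n}w_n+\mathcal Q_n,
\end{equation}
where
\[
 \mathcal Q_n=Q_{V_0}(w_n)-\frac2p\int(I_\alpha\ast\phi_n^p)\bigl(f_n-p\phi_n^{p-1}w_n\bigr)-\frac1p\int(I_\alpha\ast f_n)f_n .
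\]
We claim that \(\mathcal Q_n\ge c\norm{w_n}_2^2\). We may assume that \(w_n\ne0\), and define \(z_n\) by
\[
 w_n(x)=M^{-1/2}\norm{w_n}_2\,U_{\lambda_n}(x)\,z_n(x/\lambda_n).
\]
Then \(\int z_n^2\dif\sigma=1\), and \(z_n\rightharpoonup z\) in \(L^2(\sigma)\). The limit \(z\) is radial, and by step 1 and \eqref{dlambda} it is orthogonal to \(1\) and \(\zeta\). Hence \(\int zTz\dif\sigma\le\theta_2\int z^2\dif\sigma\).

Since \(1<p<2\), we have \(\abs{f_n-p\phi_n^{p-1}w_n}\le C\abs{w_n}^p\). With H\"older's inequality this gives \(f_n=pU_{\lambda_n}^{p-1}w_n+o(\norm{w_n}_2)\) in \(L^{2/p}\). By the Hardy-Littlewood-Sobolev inequality and the compactness of \(T\),
\begin{equation}\label{nonlocalpart}
 \frac{1}{p\norm{w_n}_2^2}\int(I_\alpha\ast f_n)f_n\longrightarrow p\int zTz\dif\sigma\le p\theta_2\int z^2\dif\sigma .
\end{equation}

For the other terms consider, for \(s\ge-1\),
\[
 \omega(s)=\frac2p\,\frac{(1+s)^p-1-ps}{s^2}=2(p-1)\int_0^1(1-\tau)(1+\tau s)^{p-2}\dif\tau .
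\]
This function is positive, continuous and decreasing, with \(\omega(-1)=1-\theta\) and \(\omega(0)=p-1\). After dropping the gradient, the first two terms of \(\mathcal Q_n\) are bounded below by \(\norm{w_n}_2^2\int h_nz_n^2\dif\sigma\), where
\[
 h_n(y)=V_0(\lambda_ny)-P_{\lambda_n}(y)\,\omega\Bigl(\frac{w_n}{\phi_n}(\lambda_ny)\Bigr).
\]
By \eqref{positivity}, \(\theta/2\le h_n\le1\). Since \((w_n/\phi_n)(\lambda_n\cdot)\to0\) in \(L^2(\sigma)\), we may assume that \(h_n\to2-p=p\theta\) almost everywhere. So \(\sqrt{h_n}\,z_n\rightharpoonup\sqrt{p\theta}\,z\), and with \eqref{nonlocalpart}
\[
 \liminf_{n\to\infty}\frac{\mathcal Q_n}{\norm{w_n}_2^2}
 \ge\max\Bigl(\frac\theta2,\ p\theta\int z^2\dif\sigma\Bigr)-p\theta_2\int z^2\dif\sigma\ge\frac{\theta-\theta_2}{2}>0 .
\]

\emph{Step 3: conclusion.} By \eqref{EJ}, \eqref{exact}, lemma~\ref{lemApprox} and \eqref{lambdasup},
\[
 \E_{V_0}(u_n)\ge-C\lambda_n^{-N}-C\lambda_n^{-N/2}\norm{w_n}_2+c\norm{w_n}_2^2\ge-C'\norm{u_n}_\infty^2 .
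\]
For large \(n\) this contradicts the choice of \(u_n\).
\end{proof}

To apply this inequality we need a sharp uniform bound for solutions that spread out.

\begin{lemma}\label{lemVanishing}
Let \(W\in L^\infty(\R^N)\) be such that \(W\ge\frac12\) outside a ball and \(Q_W\) is coercive on \(H^1(\R^N)\). Let \(u_n\ge0\) solve \eqref{P} with bounded potentials \(V_n\ge W\). Assume that \(D(u_n)\to M\) and \(\int(1-V_n)_+u_n^2\to0\). Then, along a subsequence, there are \(a_n\in\R^N\) and \(\lambda_n\to\infty\) such that \(v_n=\lambda_n^{N/2}u_n(a_n+\lambda_n\cdot)\) converges to \(U\) in \(L^2(\R^N)\) and is bounded in \(L^\infty(\R^N)\). Moreover
\begin{equation}\label{gradlower}
 \liminf_{n\to\infty}\lambda_n^2\int_{\R^N}\abs{\nabla u_n}^2\ge\int_{\R^N}\abs{\nabla U}^2,
\end{equation}
and, if \(N\ge3\),
\begin{equation}\label{Hardylimit}
 \lambda_n^2\int_{\R^N}\frac{u_n^2}{\abs{x}^2}=\int_{\R^N}\frac{U(y)^2}{\abs{y+a_n/\lambda_n}^2}\dif y+o(1).
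\end{equation}
\end{lemma}

\begin{proof}
The identity \(Q_{V_n}(u_n)=D(u_n)\) gives \(\norm{\nabla u_n}_2^2+\norm{u_n}_2^2\le M+o(1)\), while \(\norm{u_n}_2^2\ge c_\infty D(u_n)^{1/p}\to M\). So \(\norm{\nabla u_n}_2\to0\), and theorem~\ref{thmLions} gives \(v_n\to U\) in \(L^2\). Lower semicontinuity gives \eqref{gradlower}, which forces \(\lambda_n\to\infty\).

Hedberg's inequality \cite{Hedberg} states that
\begin{equation}\label{Hedberg}
 I_\alpha\ast\abs{u}^p\le C\norm{u}_2^{2(p-1)}\bigl(\mathcal M\abs{u}^p\bigr)^{(2-p)/p},
\end{equation}
where \(\mathcal M\) is the maximal function. Therefore \(f_n=(I_\alpha\ast u_n^p)u_n^{p-1}\le C(\mathcal Mu_n^p)^{1/p}\). If \(u_n\in L^s\) with \(2\le s<\infty\), then \(f_n\in L^s\) and so \(u_n\in W^{2,s}\). After finitely many steps we find that each \(u_n\) and each \(f_n\) is bounded.

Let \(h\in H^1(\R^N)\) solve \(-\Delta h+Wh=(\frac12-W)_+\). By elliptic regularity \(h\) is bounded, and \((-\Delta+W)(1+h)\ge\frac12\). Thus \(u_n-2\norm{f_n}_\infty(1+h)\) is a subsolution for \(-\Delta+W\). Its positive part lies in \(H^1\cap L^1\), and vanishes by coercivity. Hence \(\norm{u_n}_\infty\le C\norm{f_n}_\infty\), which after rescaling gives
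\[
 \norm{v_n}_\infty^{2-p}\le C\norm{I_\alpha\ast v_n^p}_\infty .
\]
Finally \(v_n^p\le2U^p+2(v_n-U)_+^p\), so by \eqref{Hedberg}
\[
 \norm{I_\alpha\ast v_n^p}_\infty\le C+C\norm{v_n-U}_2^{2(p-1)}\norm{v_n}_\infty^{2-p}.
\]
The last term can be absorbed, and \((v_n)\) is bounded in \(L^\infty\). Since \(v_n^2-U^2\) is then bounded in \(L^\infty\) and tends to \(0\) in \(L^1\), \eqref{Hardylimit} follows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmNonexistence}]
Suppose that the conclusion fails for \(V_n=V^{R_n}\), with \(R_n\to\infty\). Then \(c_*(V_n)\le c_\infty\), and this infimum is achieved: by theorem~\ref{thmMVS} if the inequality is strict, and by assumption otherwise. Since \(V_n\ge1-o(1)\), we have \(c_*(V_n)\to c_\infty\). A multiple \(u_n\) of a nonnegative minimizer solves \eqref{P}, with \(\E_{V_n}(u_n)\le0\) and \(D(u_n)\to M\). It is positive by the strong maximum principle. Lemma~\ref{lemVanishing} applies with \(W=\frac12\), so \(\norm{u_n}_\infty^2\le C\lambda_n^{-N}\). For large \(n\),
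\[
 V_n\ge V_0+\mathbf 1_{B_{R_n}}-(V_*-V)_+\mathbf 1_{\R^N\setminus B_{R_n}},
\]
and the last term tends to \(0\) in \(L^1\). Therefore
\begin{equation}\label{balance}
 \E_{V_0}(u_n)+\int_{B_{R_n}}u_n^2\le o(\lambda_n^{-N}).
\end{equation}

Suppose first that \(\abs{a_n}/\lambda_n\to\infty\) along a subsequence. By \eqref{balance} and the definition of \(c_\infty\),
\[
 \lambda_n^2\int\abs{\nabla u_n}^2\le\lambda_n^2\int(1-V_0)u_n^2+o(1).
\]
The right-hand side tends to \(0\), by \eqref{Hardylimit} if \(N\ge3\) and because \(V_0=1\) if \(N=2\). This contradicts \eqref{gradlower}.

Hence \(a_n/\lambda_n\) is bounded. The convergence \(v_n\to U\) then gives \(I_\alpha\ast u_n^p\ge c\lambda_n^{-N(2-p)/2}\) in \(B_{\lambda_n}\). Let \(\rho_n=\min(R_n,\lambda_n)\), and let \(\eta_n\) be a standard cut-off function equal to \(1\) in \(B_{\rho_n}\) and supported in \(B_{2\rho_n}\). We use the Agmon-Allegretto-Piepenbrink argument, applied to Choquard equations in \cite{MVSsuper}. Testing the equation with \(\eta_n^2/(u_n+\tau)\) and letting \(\tau\downarrow0\) gives
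\[
 \int_{\R^N}(I_\alpha\ast u_n^p)u_n^{p-2}\eta_n^2\le\int_{\R^N}\abs{\nabla\eta_n}^2+V_n\eta_n^2\le C\rho_n^N .
\]
So the mean of \(u_n^{p-2}\) over \(B_{\rho_n}\) is at most \(C\lambda_n^{N(2-p)/2}\). By Jensen's inequality,
\[
 \int_{B_{\rho_n}}u_n^2\ge c\rho_n^N\lambda_n^{-N}.
\]
On the other hand \(\E_{V_0}(u_n)\ge-C\lambda_n^{-N}\) by proposition~\ref{propInequality}. Since \(\rho_n\to\infty\), this contradicts \eqref{balance}.

The last assertion of the theorem holds because a groundstate would satisfy \(\E_{V^R}(u)\le0\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmMain}]
If (i) holds, every modification of \(V\) satisfies \eqref{intcond}, and (ii), (iii) and (iv) follow from theorems~\ref{thmExistence} and~\ref{thmMVS}. If (i) fails, then \((V_*-V)_+\) is integrable at infinity. For large \(R\), theorems~\ref{thmNonexistence} and~\ref{thmMVS} show that \(c_*(V^R)=c_\infty\), that this infimum is not achieved, and that there is no groundstate.
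\end{proof}

\section{The second coefficient and the model equation}

\begin{proof}[Proof of proposition~\ref{propCoefficients}]
The value of \(b_1\) was found in section~\ref{secConstruction}. If \(N=4\), then \(\abs{y}^{-2}\) is harmonic away from the origin and \(\mu_*=\frac85\). By \eqref{F12}, \eqref{lastb} and \eqref{g1},
\[
 b_2=\frac{\theta+1}{2\theta}\mu_*^2=\frac{\mu_*^2}{2-p}=\frac{256}{25(4-\alpha)}>\mu_* .
\]

Let \(N\ge5\), so that \(\abs{y}^{-2}\in L^2(\sigma)\). With \(q_\lambda=(1+G_\lambda)^{1/p}\) and \(\varepsilon=\lambda^{-2}\), we have
\begin{multline*}
 \frac2M\bigl(J_{V_0}(\phi_\lambda)-m_\infty\bigr)
 =\int\Bigl(q_\lambda^2-1-\frac2pG_\lambda-\frac1pG_\lambda TG_\lambda\Bigr)\dif\sigma+\varepsilon\int\abs{\nabla q_\lambda}^2\dif\sigma\\
 +\int\Bigl(V_0(\lambda y)-1+\frac{\varepsilon\mu_*}{\abs{y}^2}\Bigr)q_\lambda^2\dif\sigma-\varepsilon\int Hq_\lambda^2\dif\sigma .
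\end{multline*}
We divide by \(\varepsilon^2\) and let \(\lambda\to\infty\). The left-hand side tends to \(0\) by lemma~\ref{lemApprox}. On the right we apply dominated convergence. We use \eqref{Gbound}, the pointwise limit \(G_\lambda/\varepsilon\to g_1\), the bound \(\abs{V_0(x)-1+\mu_*\abs{x}^{-2}}\le C\abs{x}^{-4}\), and the identity \(\int H\dif\sigma=0\), which is \eqref{HardyU}. The four terms tend respectively to
\[
 \frac1p\int g_1H\dif\sigma,\qquad 0,\qquad b_2\int\abs{y}^{-4}\dif\sigma,\qquad-\frac2p\int g_1H\dif\sigma .
\]
Let \(H_k\) be the component of \(H\) of degree \(k\). As \(H_0=H_1=0\), \eqref{g1} gives
\begin{equation}\label{b2}
 b_2\int\abs{y}^{-4}\dif\sigma=\sum_{k\ge2}\frac{\norm{H_k}_{L^2(\sigma)}^2}{p(\theta-\theta_k)},
 \qquad\text{where}\quad\int\abs{y}^{-4}\dif\sigma=\frac{N(N+2)}{(N-2)(N-4)} .
\end{equation}

To estimate the series, put \(f=1+\abs{y}^{-2}=2/(1-\zeta)\). Then
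\[
 H=\mu_*(f-1)+N(1+\zeta)-\tfrac{N(N+2)}{4}(1+\zeta)^2 .
\]
The radial harmonic of degree two is \(\zeta_2=\zeta^2-\frac1{N+1}\). The law of \(\zeta\) under \(\sigma\) is proportional to \((1-t^2)^{N/2-1}\dif t\), and Beta integrals give
\begin{gather*}
 \int\zeta^2\dif\sigma=\frac1{N+1},\qquad\int\zeta_2^2\dif\sigma=\frac{2N}{(N+1)^2(N+3)},\qquad\int f^2\dif\sigma=\frac{4(N-1)}{N-4},\\
 \int f\dif\sigma=\frac{2(N-1)}{N-2},\qquad\int f\zeta\dif\sigma=\frac2{N-2},\qquad\int f\zeta_2\dif\sigma=\frac4{(N-2)(N+1)} .
\end{gather*}
The components of \(H\) of degree at least three are those of \(\mu_*f\). By Parseval's identity,
\[
 \norm{H_2}_{L^2(\sigma)}^2=\frac{N^3(N+4)^2}{8(N+1)^2(N+3)},\qquad
 \sum_{k\ge3}\norm{H_k}_{L^2(\sigma)}^2=\frac{3N^3(N+4)}{2(N+1)^2(N-4)} .
\]
Finally \(p(\theta-\theta_k)<2-p<1\) for all \(k\ge2\), and
\[
 p(\theta-\theta_2)=\Bigl(1-\frac\alpha N\Bigr)\frac{2\alpha}{N+\alpha+2}\le2\frac\alpha N\Bigl(1-\frac\alpha N\Bigr)\le\frac12 .
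\]
Inserting these bounds in \eqref{b2}, we obtain
\[
 \frac{b_2}{\mu_*}\ge\frac{(N+4)(N^2+6N+2)}{(N+3)(N^2+3N+2)}>1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmModel}]
We write \(Q_\mu\), \(\E_\mu\) and \(c(\mu)\) for \(Q_V\), \(\E_V\) and \(c_*(V)\) when \(V=1-\mu t\), where \(t(x)=(1+\abs{x}^2)^{-1}\). The functional \(\mathcal B(u)=\int tu^2\) is weakly sequentially continuous on \(H^1(\R^N)\).

\emph{Step 1: the threshold.} The function \(h=t^{(N-2)/4}\) satisfies \(-\Delta h/h=\frac{(N-2)^2}{4}t+\frac{N^2-4}{4}t^2\). Hence
\[
 \int_{\R^N}\abs{\nabla u}^2\ge\int_{\R^N}\Bigl(\frac{(N-2)^2}{4}t+\frac{N^2-4}{4}t^2\Bigr)u^2 .
\]
Thus \(\E_\mu(u)>0\) for \(u\ne0\) and \(\mu\le\frac{(N-2)^2}{4}\). Since \(\mu_*-\frac{(N-2)^2}{4}=\frac{N^2-4}{4(N+1)}\), we also get
\[
 Q_{\mu_*}(u)\ge\int_{\R^N}\Bigl(1+\frac{N^2-4}{4}\Bigl(t^2-\frac{t}{N+1}\Bigr)\Bigr)u^2\ge\frac{15}{16}\norm{u}_2^2 .
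\]
So \(Q_\mu\) is coercive for \(\mu<\mu_*+\frac{15}{16}\). In this range \(c(\mu)\in(0,c_\infty]\) is nonincreasing and concave, hence continuous. Let
\[
 \mu_0=\inf\{\mu:c(\mu)<c_\infty\}\ge\frac{(N-2)^2}{4}.
\]
There is a groundstate for \(\mu_0<\mu\le\mu_*\) by theorem~\ref{thmMVS}, and for \(\mu>\mu_*\) by theorem~\ref{thmExistence}. There is none for \(\mu<\mu_0\), because \(\E_\mu(u)\le0\) with \(u\ne0\) would give \(c(\mu')<c_\infty\) for every \(\mu'>\mu\).

\emph{Step 2: \(\mu_0<\mu_*\).} By continuity it is enough to show that \(c(\mu_*)<c_\infty\). If \(N\ge4\), then
\[
 V_*-(1-\mu_*t)=\frac{b_2-\mu_*}{\abs{x}^4}+O(\abs{x}^{-6}).
\]
By proposition~\ref{propCoefficients}, condition \eqref{intcond} holds, and theorem~\ref{thmExistence} applies.

If \(N=3\), the sharpness of Hardy's inequality gives \(u\in C_c^\infty(\R^3)\) with \(\int\abs{\nabla u}^2<\mu_*\mathcal B(u)\). By Lieb's formula for the sharp constant \cite{Lieb},
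\[
 c_\infty^pD(u)=\frac{\Gamma(\frac{N+\alpha}{2})}{\pi^{\frac{N-\alpha}{2}}\Gamma(\frac\alpha2)}
 \Bigl(\frac{\Gamma(\frac N2)}{\Gamma(N)}\Bigr)^{\frac\alpha N}
 \iint\frac{\abs{u(x)}^p\abs{u(y)}^p}{\abs{x-y}^{N-\alpha}}\dif x\dif y .
\]
This tends to \(\norm{u}_2^2\) as \(\alpha\to0\) and to \(\norm{u}_2^4\) as \(\alpha\to N\). In both limits \(c_\infty D(u)^{1/p}\to\norm{u}_2^2\), so \(\E_{\mu_*}(u)<0\) for \(\alpha\) near \(0\) or \(3\).

\emph{Step 3: the threshold is attained.} Let \(\mu_n\in[\mu_0,\mu_*]\) tend to \(\mu_0\), and let \(u_n\ge0\) be groundstates for \(\mu_n\). They are bounded in \(H^1(\R^N)\), and \(D(u_n)\to M\) since \(c(\mu_0)=c_\infty\). We claim that \(\liminf\mathcal B(u_n)>0\). Otherwise lemma~\ref{lemVanishing} applies along a subsequence, with \(W=1-\mu_*t\). The inequality \(\E_{\mu_n}(u_n)\le0\) gives \(\int\abs{\nabla u_n}^2\le\mu_n\int u_n^2/\abs{x}^2\). By rearrangement, the integral on the right of \eqref{Hardylimit} is largest for \(a_n=0\). So \eqref{gradlower} yields
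\[
 \int_{\R^N}\abs{\nabla U}^2\le\mu_0\int_{\R^N}\frac{U^2}{\abs{y}^2},
\]
which contradicts \eqref{HardyU} and step 2.

Taking \(\mu_n\downarrow\mu_0\), we obtain as a weak limit a nontrivial solution \(u\) for \(\mu_0\) with \(D(u)\le M\). Then \(\E_{\mu_0}(u)\le0\), so a multiple of \(u\) achieves \(c(\mu_0)=c_\infty\), and \(u\) is a groundstate. By step 1 this also shows that \(\mu_0>\frac{(N-2)^2}{4}\).

\emph{Step 4: solutions below the threshold.} The claim of step 3 with \(\mu_n=\mu_0\) gives \(\beta>0\) such that \(\mathcal B\ge3\beta\) on all minimizers for \(c(\mu_0)\). It follows that
\[
 c'=\inf\{Q_{\mu_0}(u):D(u)=1,\ \beta\le\mathcal B(u)\le2\beta\}>c_\infty .
\]
Indeed, if \(c'=c_\infty\), then by Ekeland's principle a minimizing sequence for \(c'\) lies at distance \(o(1)\) from a Palais-Smale sequence of \(Q_{\mu_0}\) on \(\{D=1\}\). As in step 3, its nonzero weak limit would be a minimizer for \(c(\mu_0)\), and it would satisfy \(\mathcal B\le2\beta\).

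For \(\mu<\mu_0\) close to \(\mu_0\), the infimum of \(Q_\mu\) on the closed set \(\{D=1,\ \mathcal B\ge\beta\}\) lies in \([c_\infty,c')\). Since \(Q_\mu\ge Q_{\mu_0}\), its minimizing sequences eventually satisfy \(\mathcal B>2\beta\). Ekeland's principle therefore gives a bounded Palais-Smale sequence of \(Q_\mu\) on \(\{D=1\}\), at a positive level, with nonzero weak limit. A multiple of this limit solves \eqref{model}. Its action exceeds \(m_\infty\), because \(\E_\mu>0\) away from zero when \(\mu<\mu_0\).
\end{proof}

\end{document}
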